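\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=1.25in,right=1.25in,bottom=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\0}{\mathbf{0}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\Lt}{\tilde{\mathsf{L}}}
\newcommand{\UL}{\mathrm{U}(\mathsf{L})}
\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Tt}{\tilde{\mathsf{T}}^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\eps}{\varepsilon}
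\newcommand{\prelie}{\triangleright}

\title[The structure group via its polynomial functions]{The structure group for quasi-linear equations via its polynomial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Linares, Otto and Tempelmayr on the structure group of the regularity structure indexed by multi-indices. We construct the group first and take its polynomial functions as the Hopf algebra. The coaction and its intertwining with the coproduct are then read off from the group law.

Differentiating this law yields the Lie algebra and the pairing with its universal envelope. The basis that comes from the pre-Lie product turns out to consist of the Taylor coefficients at the identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of Linares, Otto and Tempelmayr \cite{LOT}. That theorem concerns the regularity structure devised in \cite{OSSW} for the equation
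\[
\Big(\frac{\partial}{\partial x_2}-\frac{\partial^2}{\partial x_1^2}\Big)u=a(u)\frac{\partial^2u}{\partial x_1^2}+\xi .
\]
It shows that the structure group comes from the characters of a Hopf algebra $\T^+$, as in Hairer's theory \cite{Hairer}, and that $\T^+$ is dual to the universal envelope $\UL$ of a Lie algebra $\L$ of derivations.

\medskip

The proof in \cite{LOT} leads from the Lie algebra to the group. It extends a partially defined pre-Lie product to $\UL$ in the manner of Guin and Oudom \cite{GO} and builds a basis from it. A series of inductions then gives the coproduct in this basis, the intertwining identity, and the finiteness properties needed for dualization. A Fa\`a di Bruno formula finally identifies the resulting group. Bruned and Katsetsiadis \cite{BK} recognized a post-Lie algebra behind this construction. On that basis Jacques and Zambotti \cite{JZ} gave a simpler one, which rests on the post-Lie version \cite{ELM} of the Guin--Oudom theorem, the Poincar\'e--Birkhoff--Witt theorem, and finiteness conditions for the dualization. See \cite{Jacques} for a pre-Lie variant and \cite{BL} for more general equations.

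\medskip

We go in the opposite direction. An element of the group is given by a shift $h$ and a tilt $q$, and the group law is
\begin{equation}\label{law}
(h,q)(h',q')=\big(h+h',\;q(\cdot+h')+\Gamma^*_{(h,q)}q'\big).
\end{equation}
It is polynomial in the coordinates, so the polynomial functions on the group form a Hopf algebra. The intertwining identity is \eqref{law} written in coordinates. The law is also affine in $q'$, and this turns the recursion that defines the basis of \cite{LOT} into a commutator of two vector fields, see \eqref{comm}. None of the structure theorems just mentioned is needed, nor is a bigrading or the Fa\`a di Bruno formula. All finiteness comes from counting multi-indices. The only input on $\UL$ is its universal property and the definition of its Hopf structure.

\medskip

Several ingredients are known. The exponential formula and the composition rule are from \cite{LOT}. Direct constructions of such groups appear in the notes of Linares and Otto \cite{LO}, who take the exponential formula as a definition, and of Otto, Seong and Tempelmayr \cite{OST}, who treat a larger group. Section \ref{S:group} is a version of their argument. It is classical to pass from a group to its Hopf algebra of functions, and to pair the latter with the enveloping algebra through invariant differential operators, see \cite{Cartier,FM} and \cite[Part I, Chapter 7]{Jantzen}. The link between pre-Lie products and group laws that are affine in one argument goes back at least to \cite{AG}; see \cite{BGST,LMT} for the post-Lie counterpart. Our contribution is to derive the whole theorem from \eqref{law}, including the specific basis and pairing of \cite{LOT}.

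\section{Setting and statement of the main result}

\subsection{Multi-indices and the space $\T^*$}
\mbox{}

Let $\R[[\z]]$ be the algebra of formal power series $\pi=\sum_\gamma\pi_\gamma\z^\gamma$ in the variables $\z_k$, $k\ge0$, and $\z_\n$, $\n\in\N_0^2\setminus\{\0\}$. Here $\gamma$ runs through the finitely supported multi-indices, and $\z^{e_\n}=\z_\n$. Unless stated otherwise, $\n$ and $\m$ range over all of $\N_0^2$. Fix $\alpha>0$ and an additive map $\n\mapsto|\n|$ with $|(1,0)|,|(0,1)|>0$, and set
\begin{equation}\label{hom}
[\gamma]:=\sum_{k\ge0}k\gamma(k)-\sum_{\n\ne\0}\gamma(\n),\qquad
|\gamma|:=\alpha([\gamma]+1)+\sum_{\n\ne\0}|\n|\gamma(\n).
\end{equation}
We call $\gamma$ \emph{populated} if $[\gamma]\ge0$ or $\gamma=e_\n$ for some $\n\neq\0$. Note that $[e_\n]=-1$ and $|e_\n|=|\n|$. We work with the spaces
\begin{align*}
\T^*&:=\{\pi\,|\,\pi_\gamma=0\text{ unless $\gamma$ is populated}\},\\
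\Tt_\n&:=\{\pi\,|\,\pi_\gamma=0\text{ unless $[\gamma]\ge0$ and $|\gamma|>|\n|$}\}.
\end{align*}
A family of series is \emph{summable} if each monomial occurs in only finitely many of its members. Summable families may be regrouped and multiplied out freely.

\subsection{Shift and tilt}
\mbox{}

A \emph{shift} is a vector $h\in\R^2$. A \emph{tilt} is a family of series $q^{(\n)}\in\Tt_\n$, which we write as $q(x)=\sum_\n q^{(\n)}x^\n$. Its $\gamma$-component is a polynomial in $x\in\R^2$ that involves only $x^\n$ with $|\n|<|\gamma|$. Hence $q(x)\in\T^*$, and $q(\cdot+h)$ is again a tilt. We identify a pair $f=(h,q)$ with a point of $\R^\I$, where
\[
\I:=\{1,2\}\cup\{(\gamma,\n)\,|\,[\gamma]\ge0,\ |\gamma|>|\n|\},\qquad
f_1=h_1,\quad f_2=h_2,\quad f_{(\gamma,\n)}=q^{(\n)}_\gamma .
\]
By a polynomial in $f$ we mean a polynomial in finitely many of these coordinates.

\medskip

The variables $\z_k,\z_\n$ stand for the coefficients of a polynomial nonlinearity $a(u)$ and of a polynomial $p(x)$ with $p(0)=0$. Shift and tilt act on functions of $(a,p)$ by pull-back under
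\begin{align*}
(a,p)&\mapsto\big(a(\cdot+p(h)),\;p(\cdot+h)-p(h)\big),\\
(a,p)&\mapsto\big(a(\cdot+q^{(\0)}[a,p]),\;p+\textstyle\sum_{\n\ne\0}q^{(\n)}[a,p]x^\n\big),
\end{align*}
respectively. To treat both at once, let $P(x):=\sum_{\n\ne\0}\z_\n x^\n$ and
\begin{equation}\label{pif}
\pi_f(x)=\sum_\n\pi_f^{(\n)}x^\n:=P(x+h)-P(x)+q(x).
\end{equation}
Explicitly,\footnote{$\m>\n$ means that $\m-\n\in\N_0^2\setminus\{\0\}$.} $\pi_f^{(\n)}=q^{(\n)}+\sum_{\m>\n}\binom{\m}{\n}h^{\m-\n}\z_\m$. In coordinates, the two pull-backs are the cases $q=0$ and $h=0$ of the algebra morphism $\R[\z]\to\R[[\z]]$ given by
\begin{equation}\label{sub}
\z_k\mapsto\sum_{l\ge0}\tbinom{k+l}{k}(\pi_f^{(\0)})^l\,\z_{k+l},\qquad
\z_\n\mapsto\z_\n+\pi_f^{(\n)}\quad(\n\ne\0).
\end{equation}

\subsection{The generators $D_i$ and the product $\prelie$}
\mbox{}

Consider the commuting derivations
\[
D^{(\0)}:=\sum_{k\ge0}(k+1)\z_{k+1}\partial_{\z_k},\qquad D^{(\n)}:=\partial_{\z_\n}\quad(\n\ne\0).
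\]
The infinitesimal generators of shift and tilt are indexed by $\I$:
\begin{gather*}
D_1=\partial_1:=\sum_\n(n_1+1)\z_{\n+(1,0)}D^{(\n)},\qquad
D_2=\partial_2:=\sum_\n(n_2+1)\z_{\n+(0,1)}D^{(\n)},\\
D_{(\gamma,\n)}:=\z^\gamma D^{(\n)}.
\end{gather*}
Each of them maps polynomials to polynomials, and we write $D\z^\gamma=\sum_\beta D^\gamma_\beta\z^\beta$. We will see in Subsection \ref{S:fields} that they act termwise on $\T^*$, preserve each $\Tt_\n$, and are linearly independent. Let $\L\subset\End(\T^*)$ be their span, and $\Lt$ the span of the $D_{(\gamma,\n)}$. Then
\[
D\prelie\z^\gamma D^{(\n)}:=(D\z^\gamma)D^{(\n)}
\]
defines a product $\L\times\Lt\to\Lt$. This is the part of the pre-Lie product of vector fields on which the basis of \cite{LOT} is built.\footnote{The identity $D\prelie(D'\prelie\tilde D)-D'\prelie(D\prelie\tilde D)=[D,D']\prelie\tilde D$ is immediate. Since the $D^{(\n)}$ commute, the commutator of $\prelie$ on $\Lt$ is the Lie bracket, so $\Lt$ is a pre-Lie algebra. As noted in \cite[Subsection 3.8]{LOT}, the product of two $\partial_i$'s does not lie in $\L$.}

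\medskip

We write a multi-index on $\I$ as $K=(J,\m)$, where $\m=(K(1),K(2))$ and $J$ is the restriction of $K$ to the pairs $(\gamma,\n)$. Its length is $\#K:=\sum_iK(i)$, and $\e_i$ denotes the $i$-th unit vector.

\subsection{Main result}
\mbox{}

The following is \cite[Theorem 2.1]{LOT}, with the formulas to which it refers written out.

\begin{theorem}\label{main}
i) For every $f\in\R^\I$, the substitution \eqref{sub} extends from the polynomials in $\T^*$ to an automorphism of $\T^*$, given by the exponential formula
\begin{equation}\label{exp}
\Gamma_f^*=\sum_{r\ge0}\frac1{r!}\sum_{\n_1,\dots,\n_r}\pi_f^{(\n_1)}\cdots\pi_f^{(\n_r)}D^{(\n_r)}\cdots D^{(\n_1)},
\end{equation}
which is a finite sum in each component. Whenever $\pi_1,\dots,\pi_r$ and their product lie in $\T^*$,
\begin{equation}\label{mult}
\Gamma_f^*(\pi_1\cdots\pi_r)=(\Gamma_f^*\pi_1)\cdots(\Gamma_f^*\pi_r).
\end{equation}
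The map $f\mapsto\Gamma_f^*$ is a bijection from $\R^\I$ onto the group $\G^*$ generated by the shifts $\Gamma^*_{(h,0)}$ and the tilts $\Gamma^*_{(0,q)}$. The parameter $ff'$ of $\Gamma^*_f\Gamma^*_{f'}$ satisfies
\begin{equation}\label{comp}
\pi_{ff'}^{(\n)}=\pi_f^{(\n)}+\Gamma_f^*\pi_{f'}^{(\n)}.
\end{equation}

ii) The space $\T^*$ is the algebraic dual of a space $\T$, each $\Gamma_f^*$ is the dual of some $\Gamma_f\in\End(\T)$, and these form a group $\G$. With\footnote{This choice presupposes that $|\n|$ is integer-valued, as in \cite[Subsection 3.5]{LOT}. In general, replace the second $\N_0$ by the set of values of $|\n|$. Nothing else changes.} $\mathsf A:=(\alpha\N_0+\N_0)\setminus\{0\}$, the triple $(\mathsf A,\T,\G)$ is a regularity structure.\footnote{As in \cite{LOT}, this is meant algebraically: $\mathsf A$ is locally finite and bounded from below, $\T=\bigoplus_{\kappa\in\mathsf A}\T_\kappa$, and $(\Gamma-\id)\T_\kappa\subset\bigoplus_{\kappa'<\kappa}\T_{\kappa'}$ for $\Gamma\in\G$.}

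\medskip

iii) The space $\L$ is a Lie algebra; let $\rho\colon\UL\to\End(\T^*)$ be the canonical algebra morphism. There are unique linear maps\footnote{In \cite{LOT}, $M_{\z^\gamma D^{(\n)}}U$ is written $\z^\gamma UD^{(\n)}$, and $E_{(J,\m)}$ is written $D_{(J,\m)}$.} $M_{\tilde D}$ of $\UL$, depending linearly on $\tilde D\in\Lt$, such that
\begin{equation}\label{rec}
M_{\tilde D}1=\tilde D,\qquad M_{\tilde D}(DU)=D\,M_{\tilde D}U-M_{D\prelie\tilde D}U\quad\text{for }D\in\L,\ U\in\UL .
\end{equation}
They commute, and a basis of $\UL$ is given by
\begin{equation}\label{basis}
E_{(J,\m)}:=\frac1{J!\,\m!}\Big(\prod_{(\gamma,\n)}M_{\z^\gamma D^{(\n)}}^{J(\gamma,\n)}\Big)\partial_1^{m_1}\partial_2^{m_2}.
\end{equation}
Let $\T^+$ be the space with basis $\{Z^K\}_K$, paired with $\UL$ by $\langle E_K,Z^{K'}\rangle=\delta_K^{K'}$. Under this pairing, the Hopf structure of $\UL$ transposes to a Hopf structure on $\T^+$, with product $Z^KZ^{K'}=Z^{K+K'}$ and coproduct $\Delta^+$, and $\rho$ transposes to a coaction $\Delta\colon\T\to\T^+\otimes\T$. The group $\Alg(\T^+,\R)$ of characters is $\R^\I$, via $f(Z^K)=f^K$, and $\Gamma_f=(f\otimes\id)\Delta$. The expansion of \eqref{exp} in powers of $f$ is
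\begin{equation}\label{taylor}
\begin{gathered}
\Gamma_f^*=\sum_Kf^K\rho E_K,\\
\rho E_{(J,\m)}=\frac1{J!\,\m!}\prod_{(\gamma,\n)}(\z^\gamma)^{J(\gamma,\n)}\;\partial_1^{m_1}\partial_2^{m_2}\prod_{(\gamma,\n)}(D^{(\n)})^{J(\gamma,\n)}.
\end{gathered}
\end{equation}
Finally, let $\z_\beta\in\T$ be dual to $\z^\beta$, and let $\J_\n\z_\beta:=\n!\,Z^{\e_{(\beta,\n)}}$ if $(\beta,\n)\in\I$ and $\J_\n\z_\beta:=0$ otherwise. Then
\begin{equation}\label{inter}
\Delta^+\J_\n\z_\beta=(\id\otimes\J_\n)\Delta\z_\beta+\sum_\m\J_{\n+\m}\z_\beta\otimes\frac{Z^{(0,\m)}}{\m!}.
\end{equation}
\end{theorem}

\subsection{Outline of the paper}
\mbox{}

Section \ref{S:group} proves parts \textit{i)} and \textit{ii)}. Section \ref{S:hopf} defines $\T^+$, $\Delta^+$ and $\Delta$ from the group and proves \eqref{inter}. Section \ref{S:lie} shows that these are the objects described in part \textit{iii)}.

\section{The group structure}\label{S:group}

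\subsection{An order $\prec$ with finite initial segments}
\mbox{}

The homogeneity does not control $\gamma(0)$. We therefore\footnote{Orderings that control $\gamma(0)$ are also used in \cite{LOTT,OST}.} also keep track of $\ell(\gamma):=\sum_{k\ge0}\gamma(k)$, and introduce the strict partial order
\[
\gamma\prec\beta\quad:\Longleftrightarrow\quad|\gamma|<|\beta|\ \text{ and }\ \ell(\gamma)\le\ell(\beta).
\]

\begin{lemma}\label{L:finite}
For every $\beta$ there are only finitely many populated $\gamma\prec\beta$.
\end{lemma}

\begin{proof}
Since $[\gamma]\ge-1$, both summands of $|\gamma|$ in \eqref{hom} are non-negative, and so both are bounded by $|\beta|$. The bound on the second leaves finitely many choices for $(\gamma(\n))_{\n\neq\0}$. The bound on the first then controls $\sum_kk\gamma(k)$. Together with $\ell(\gamma)\le\ell(\beta)$, this leaves finitely many choices for $(\gamma(k))_k$.
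\end{proof}

\subsection{The automorphisms $\Gamma_f^*$}
\mbox{}

We take \eqref{exp} as the definition of $\Gamma^*_f$. Since the $D^{(\n)}$ commute, it can be written as
\begin{equation}\label{expN}
\Gamma_f^*=\sum_N\frac1{N!}\,\pi_f^ND^N,
\end{equation}
where $N$ runs through the multi-indices on $\N_0^2$, $\pi_f^N:=\prod_\n(\pi_f^{(\n)})^{N(\n)}$ and $D^N:=\prod_\n(D^{(\n)})^{N(\n)}$.

\begin{lemma}\label{L:terms}
Let $\beta,\gamma$ be any multi-indices. The monomial $\z^\beta$ occurs in $\pi_f^ND^N\z^\gamma$ only for $N$ in a finite set that does not depend on $f$. If it occurs for some $N\ne0$, then $\gamma\prec\beta$ and $[\gamma]\le[\beta]$.
\end{lemma}

\begin{proof}
If $\z^\beta$ occurs, then $N(\n)\le\gamma(\n)$ for $\n\ne\0$. Also $N(\0)\le\sum_kk\beta(k)$, since each $D^{(\0)}$ raises this sum by one and no other factor lowers it. This proves the first claim.

For the second, note that $[\cdot]$, $|\cdot|-\alpha$ and $\ell$ are additive. Applying $D^{(\n)}$ to a monomial changes them by $1$, $\alpha-|\n|$ and $0$, respectively. Multiplying by a monomial $\z^{\gamma'}$ of $\pi_f^{(\n)}$ changes them by $[\gamma']\ge-1$, $|\gamma'|-\alpha>|\n|-\alpha$ and $\ell(\gamma')\ge0$. It remains to add up these changes.
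\end{proof}

Thus $\Gamma_f^*\z^\gamma=\sum_\beta\Gamma_\beta^\gamma(f)\z^\beta$ is defined for every $\gamma$, each $\Gamma_\beta^\gamma$ is a polynomial in $f$, and
\begin{equation}\label{tri}
\Gamma_\beta^\gamma\ne\delta_\beta^\gamma\quad\Longrightarrow\quad\gamma\prec\beta\ \text{ and }\ [\gamma]\le[\beta].
\end{equation}
By Lemma \ref{L:finite}, for fixed $\beta$ only finitely many populated $\gamma$ have $\Gamma^\gamma_\beta\neq0$. Hence $\Gamma_f^*\pi:=\sum_\gamma\pi_\gamma\Gamma_f^*\z^\gamma$ is defined for $\pi\in\T^*$, and $\Gamma_f^*$ commutes with summable sums in $\T^*$.

\begin{lemma}\label{L:aut}
The map $\Gamma_f^*$ is an automorphism of $\T^*$ that extends \eqref{sub} and satisfies \eqref{mult}. Both $\Gamma_f^*$ and its inverse preserve each $\Tt_\n$. The matrix entries of the inverse are polynomials in $f$ that satisfy \eqref{tri}.
\end{lemma}

\begin{proof}
By Leibniz' rule, \eqref{expN} is multiplicative on polynomials. On the variables it gives \eqref{sub}, because $\frac1{l!}(D^{(\0)})^l\z_k=\binom{k+l}{k}\z_{k+l}$. By \eqref{tri}, $\Gamma_f^*$ preserves each $\Tt_\n$. It also preserves $\T^*$, by \eqref{tri} for $[\gamma]\ge0$ and by \eqref{sub} for $\gamma=e_\n$. To obtain \eqref{mult}, multiply out the $r$ summable families $\{(\pi_j)_\gamma\Gamma_f^*\z^\gamma\}_\gamma$, use multiplicativity on monomials, and regroup according to $\gamma_1+\dots+\gamma_r$.

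By \eqref{tri}, the $\beta$-component of $(\id-\Gamma_f^*)^j$ vanishes once $j$ exceeds the number of populated $\gamma\prec\beta$. So $\sum_{j\ge0}(\id-\Gamma_f^*)^j$ is the inverse, and it has the stated properties.
\end{proof}

\subsection{The group law}
\mbox{}

By Lemma \ref{L:aut}, $(\Gamma_f^*)^{\pm1}$ maps tilts to tilts. Hence \eqref{law} defines a product $ff'$ on $\R^\I$. The next proposition completes the proof of part \textit{i)}.

\begin{proposition}\label{P:group}
The product \eqref{law} satisfies \eqref{comp} and $\Gamma^*_{ff'}=\Gamma^*_f\Gamma^*_{f'}$, and the map $f\mapsto\Gamma_f^*$ is injective. The set $\R^\I$ is a group with neutral element $0$ and inverse
\begin{equation}\label{inv}
f^{-1}=\big(-h,\;-(\Gamma_f^*)^{-1}q(\cdot-h)\big).
\end{equation}
It is generated by the shifts and the tilts.
\end{proposition}

\begin{proof}
By \eqref{sub} and \eqref{pif}, $\Gamma_f^*P(x)=P(x+h)+q(x)-\pi_f^{(\0)}$. Therefore
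\[
\Gamma_f^*\pi_{f'}(x)=P(x+h'+h)+q(x+h')-P(x+h)-q(x)+\Gamma_f^*q'(x).
\]
Adding $\pi_f(x)$ gives $\pi_{ff'}(x)$, which is \eqref{comp}.

\medskip

By \eqref{sub} and \eqref{comp}, $\Gamma^*_f\Gamma^*_{f'}\z_\n=\Gamma^*_{ff'}\z_\n$. Since $(\pi_{f'}^{(\0)})^{l'}\z_{k+l'}\in\T^*$, we may use \eqref{mult} to get
\begin{align*}
\Gamma^*_f\Gamma^*_{f'}\z_k
&=\sum_{l,l'\ge0}\tbinom{k+l'}{k}\tbinom{k+l'+l}{k+l'}(\Gamma_f^*\pi_{f'}^{(\0)})^{l'}(\pi_f^{(\0)})^l\,\z_{k+l'+l}\\
&=\sum_{j\ge0}\tbinom{k+j}{k}\big(\pi_f^{(\0)}+\Gamma_f^*\pi_{f'}^{(\0)}\big)^j\z_{k+j}=\Gamma^*_{ff'}\z_k .
\end{align*}
By \eqref{mult} the identity extends to populated monomials, and by summation to $\T^*$.

\medskip

Suppose that $\Gamma_f^*=\Gamma_{f'}^*$. The values on $\z_\n$ give $\pi_f^{(\n)}=\pi_{f'}^{(\n)}$ for $\n\ne\0$. With $v:=\pi_f^{(\0)}$ and $w:=\pi_{f'}^{(\0)}$, the values on $\z_0$ give
\[
(v-w)\sum_{l\ge1}\z_l\,(v^{l-1}+v^{l-2}w+\dots+w^{l-1})=0.
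\]
The second factor has $\z_1$-coefficient $1$, and $\R[[\z]]$ has no zero divisors, so $v=w$. Thus $\pi_f=\pi_{f'}$, and $f=f'$ by \eqref{pif}.

\medskip

So $\R^\I$ is isomorphic to a monoid of automorphisms, with $\Gamma_0^*=\id$. By \eqref{law}, the element \eqref{inv} satisfies $ff^{-1}=0$, so this monoid is a group. Finally, $(h,q)=(0,q(\cdot-h))(h,0)$.
\end{proof}

\subsection{The model space $\T$ and the structure group $\G$}
\mbox{}

From now on, the indices $\beta,\gamma$ are populated. Let $\T$ be the space with basis $\{\z_\beta\}_\beta$. Its algebraic dual is $\T^*$, via $\langle\pi,\z_\beta\rangle=\pi_\beta$. The sum
\[
\Gamma_f\z_\beta:=\sum_\gamma\Gamma_\beta^\gamma(f)\z_\gamma
\]
is finite and defines an endomorphism with dual $\Gamma_f^*$. These endomorphisms form a group $\G$, with $\Gamma_{ff'}=\Gamma_{f'}\Gamma_f$. Let $\T_\kappa$ be the span of the $\z_\beta$ with $|\beta|=\kappa$. Then $\T=\bigoplus_{\kappa\in\mathsf A}\T_\kappa$, the set $\mathsf A$ is positive and locally finite, and \eqref{tri} gives $(\Gamma_f-\id)\T_\kappa\subset\bigoplus_{\kappa'<\kappa}\T_{\kappa'}$. This proves part \textit{ii)}.

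\medskip

By \eqref{tri} and \eqref{sub} we also have $\Gamma_f\z_{e_\m}=\sum_{\0\ne\n\le\m}\binom{\m}{\n}h^{\m-\n}\z_{e_\n}$. If $\z_{e_\m}$ is identified with $x^\m$, then $\G$ acts on the polynomial sector by translation modulo constants.

\section{The Hopf algebra structure}\label{S:hopf}

\subsection{Polynomial functions: $\T^+$, $\Delta^+$ and $\Delta$}
\mbox{}

Let $\T^+:=\R[Z_i\,|\,i\in\I]$, with its monomial basis $\{Z^K\}_K$. We view it as the algebra of polynomial functions on $\R^\I$, via $Z_i(f)=f_i$. Its characters are precisely the evaluations at points of $\R^\I$, and $\T^+\otimes\T^+$ is the algebra of polynomial functions of $(f,f')$.

\medskip

The coefficient of $\z^\beta x^\n$ in the second component of \eqref{law} is
\begin{equation}\label{coord}
(ff')_{(\beta,\n)}=\sum_\gamma\Gamma_\beta^\gamma(f)\,f'_{(\gamma,\n)}+\sum_\m\tbinom{\n+\m}{\n}f_{(\beta,\n+\m)}\,(h')^\m ,
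\end{equation}
where coordinates with an index outside $\I$ are read as zero. Both sums are finite, so the coordinates of $ff'$ are polynomials in $(f,f')$. By \eqref{inv} and Lemmas \ref{L:finite} and \ref{L:aut}, the coordinates of $f^{-1}$ are polynomials in $f$. We may therefore define, for $F\in\T^+$,
\begin{gather*}
(\Delta^+F)(f,f'):=F(ff'),\qquad\eps F:=F(0),\qquad(\mathcal SF)(f):=F(f^{-1}),\\
\Delta\z_\beta:=\sum_\gamma\Gamma_\beta^\gamma\otimes\z_\gamma .
\end{gather*}

\begin{proposition}
With these maps, $\T^+$ is a Hopf algebra and $\T$ is a left comodule over it. The convolution product on $\Alg(\T^+,\R)=\R^\I$ is \eqref{law}, and $\Gamma_f=(f\otimes\id)\Delta$.
\end{proposition}

\begin{proof}
The maps $\Delta^+$, $\eps$ and $\mathcal S$ are algebra morphisms. Evaluated at points, the axioms for coproduct, counit and antipode are the three group axioms. The identities $\Gamma^*_{ff'}=\Gamma^*_f\Gamma^*_{f'}$ and $\Gamma_0^*=\id$ read
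\begin{equation}\label{matrix}
\Delta^+\Gamma_\beta^\gamma=\sum_{\gamma'}\Gamma_\beta^{\gamma'}\otimes\Gamma_{\gamma'}^\gamma,\qquad\eps\Gamma_\beta^\gamma=\delta_\beta^\gamma ,
\end{equation}
that is, $(\Delta^+\otimes\id)\Delta=(\id\otimes\Delta)\Delta$ and $(\eps\otimes\id)\Delta=\id$. The last two claims hold by definition.
\end{proof}

\subsection{The intertwining relation}
\mbox{}

By definition, $(\J_\n\z_\beta)(f)=\n!\,f_{(\beta,\n)}$ and $Z^{(0,\m)}(f')=(h')^\m$. Hence \eqref{inter}, evaluated at $(f,f')$, is \eqref{coord} multiplied by $\n!$.

\section{The Lie algebra structure}\label{S:lie}

\subsection{Derivatives at the identity and the vector fields $V_i$}\label{S:fields}
\mbox{}

The dual space $(\T^+)^*$ is an associative algebra under $\phi*\psi:=(\phi\otimes\psi)\Delta^+$, with unit $\eps$. For $\phi\in(\T^+)^*$, let $\hat\rho\phi\in\End(\T^*)$ be the map with matrix entries $\phi(\Gamma_\beta^\gamma)$. By \eqref{matrix}, $\hat\rho$ is an algebra morphism. We single out the derivatives at the identity,
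\[
\nabla_i:=\frac{\partial}{\partial Z_i},\qquad\eps_K:=\eps\circ\nabla^K,\qquad\eps_i:=\eps\circ\nabla_i ,
\]
and note that $\eps_K(Z^{K'})=K!\,\delta_K^{K'}$.

\medskip

Since $\pi_f$ vanishes at $f=0$, only the term $r=1$ of \eqref{exp} contributes to first derivatives there. By \eqref{pif} this gives
\begin{equation}\label{gen}
\hat\rho\eps_i=D_i .
\end{equation}
In particular, $D_i$ acts on $\T^*$ and, like every $\Gamma_f^*$, preserves each $\Tt_\n$. The $D_i$ are linearly independent. Indeed, a combination $\sum_ic_iD_i$ has the form $\sum_\n v^{(\n)}D^{(\n)}$, where the $v^{(\n)}$ determine the $c_i$. It maps $\z_\n$ to $v^{(\n)}$ for $\n\neq\0$, and $\z_0$ to $v^{(\0)}\z_1$.

\medskip

Next, consider the derivations $V_i:=(\eps_i\otimes\id)\Delta^+$ of $\T^+$. They satisfy
\begin{equation}\label{V}
(V_iF)(f)=\frac{d}{dt}_{|t=0}F\big((t\e_i)f\big),\qquad\eps_i*\phi=\phi\circ V_i .
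\end{equation}
We have $V_iZ_j=\delta_i^j$ for $j=1,2$. Differentiating \eqref{coord} with the help of \eqref{gen}, we find
\begin{equation}\label{VZ}
V_iZ_{(\beta,\n)}=\sum_{\gamma:\,(\gamma,\n)\in\I}(D_i)_\beta^\gamma Z_{(\gamma,\n)}+
\begin{cases}\binom{\n+\m}{\n}Z^{(0,\m)}&\text{if }i=(\beta,\n+\m)\text{ for some }\m,\\0&\text{otherwise.}\end{cases}
\end{equation}
The rest of the proof relies on two consequences of this formula.

\begin{lemma}\label{L:V}
For $i,(\gamma,\n)\in\I$ and every $K$,
\begin{align}
&\eps_i*\eps_K-\eps_{K+\e_i}\in\mathrm{span}\{\eps_{K'}\,|\,1\le\#K'\le\#K\},\label{lead}\\
&V_i\nabla_{(\gamma,\n)}=\nabla_{(\gamma,\n)}V_i-\sum_\beta(D_i)_\beta^\gamma\nabla_{(\beta,\n)}.\label{comm}
\end{align}
\end{lemma}

\begin{proof}
From $V_i=\sum_j(V_iZ_j)\nabla_j$, \eqref{V} and Leibniz' rule we get
\[
\eps_i*\eps_K=\sum_{K'\le K}\tbinom{K}{K'}\sum_j\eps_{K'}(V_iZ_j)\,\eps_{K-K'+\e_j}.
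\]
Since $D_i\z^\gamma$ is a polynomial, \eqref{VZ} shows that a given monomial $Z^{K'}$ occurs in $V_iZ_j$ for only finitely many $j$. So the sum is finite. Since $\eps(V_iZ_j)=\delta_i^j$, the term $K'=0$ equals $\eps_{K+\e_i}$. This proves \eqref{lead}.

The sum in \eqref{comm} is finite, and it involves only $(\beta,\n)\in\I$ because $D_i$ preserves $\Tt_\n$. Both this sum and the commutator $\nabla_{(\gamma,\n)}V_i-V_i\nabla_{(\gamma,\n)}$ are derivations of $\T^+$. By \eqref{VZ} they agree on every $Z_j$.
\end{proof}

\subsection{The pairing of $\UL$ with $\T^+$}
\mbox{}

\begin{lemma}\label{L:iso}
The space $\L$ is a Lie algebra. The assignment $D_i\mapsto\eps_i$ extends to an injective algebra morphism $\Psi\colon\UL\to(\T^+)^*$ with image $\mathrm{span}\{\eps_K\}_K$, and $\hat\rho\Psi=\rho$.
\end{lemma}

\begin{proof}
By \eqref{lead} with $K=\e_j$, the span of the $\eps_i$ is closed under commutators. By \eqref{gen}, the algebra morphism $\hat\rho$ maps this span bijectively onto $\L$. So $\L$ is a Lie algebra and $D_i\mapsto\eps_i$ is a Lie algebra morphism. The universal property provides $\Psi$ and gives $\hat\rho\Psi=\rho$.

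Fix a total order on $\I$, and let $W_K\in\UL$ be the ordered word that contains each $D_i$ exactly $K(i)$ times. These words span $\UL$, since swapping two adjacent letters changes a word by shorter ones. By \eqref{lead} and induction on $\#K$, the difference $\Psi W_K-\eps_K$ is a combination of $\eps_{K'}$ with $\#K'<\#K$. Hence the $\Psi W_K$ form a basis of $\mathrm{span}\{\eps_K\}_K$, and the claim follows.
\end{proof}

We define
\[
\langle U,F\rangle:=(\Psi U)(F).
\]
This pairing is non-degenerate, since $\{\frac1{K!}\Psi^{-1}\eps_K\}_K$ and $\{Z^K\}_K$ are dual bases. In Subsection \ref{S:basis} we check that it is the pairing of Theorem \ref{main}. On words, \eqref{V} gives
\begin{equation}\label{word}
\langle D_{i_1}\cdots D_{i_r},F\rangle=\eps V_{i_r}\cdots V_{i_1}F
=\frac{\partial^r}{\partial t_1\cdots\partial t_r}_{|t=0}F\big((t_1\e_{i_1})\cdots(t_r\e_{i_r})\big).
\end{equation}

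\begin{proposition}
Under this pairing, the Hopf structure of $\T^+$ is the transpose of that of $\UL$, and $\Delta$ is the transpose of $\rho$.
\end{proposition}

\begin{proof}
Since $\Psi$ is an algebra morphism, $\langle UU',F\rangle=\langle U\otimes U',\Delta^+F\rangle$ and $\langle1,F\rangle=\eps F$. The coproduct $\mathrm{cop}$ of $\UL$ sends a word to the sum of its splittings into two complementary subwords. So Leibniz' rule in \eqref{word} gives $\langle U,FF'\rangle=\langle\mathrm{cop}\,U,F\otimes F'\rangle$. By \eqref{word}, $\langle\cdot,1\rangle$ is the counit of $\UL$.

Let $S$ be the antipode of $\UL$. By the four identities above, $\langle S\,\cdot,\cdot\rangle$ is a left inverse and $\langle\cdot,\mathcal S\,\cdot\rangle$ is a right inverse of $\langle\cdot,\cdot\rangle$ in the convolution algebra $(\UL\otimes\T^+)^*$. So the two coincide. Finally, $\hat\rho\Psi=\rho$ gives
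\[
\langle U\otimes\pi,\Delta\z_\beta\rangle=\sum_\gamma\langle U,\Gamma_\beta^\gamma\rangle\pi_\gamma=\langle(\rho U)\pi,\z_\beta\rangle .\qedhere
\]
\end{proof}

\subsection{The basis $\{E_K\}_K$ and the exponential formula}\label{S:basis}
\mbox{}

The image of $\Psi$ is stable under $\phi\mapsto\phi\circ\nabla_j$. We may thus define maps $M_{\tilde D}$ of $\UL$ by
\begin{equation}\label{M}
\langle M_{\z^\gamma D^{(\n)}}U,F\rangle:=\langle U,\nabla_{(\gamma,\n)}F\rangle
\end{equation}
and by linearity in $\tilde D\in\Lt$.

\begin{proposition}
These maps commute and are the unique solution of \eqref{rec}. The elements \eqref{basis} satisfy $\Psi E_K=\frac1{K!}\eps_K$, so they form the basis dual to $\{Z^K\}_K$. Moreover, \eqref{taylor} holds.
\end{proposition}

\begin{proof}
The maps commute because the $\nabla_j$ do. Taking $U=1$ in \eqref{M} gives $M_{\tilde D}1=\tilde D$. By \eqref{V} we have $\langle D_iU,F\rangle=\langle U,V_iF\rangle$. So applying \eqref{comm} to $F$ and pairing with $U$ yields
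\[
M_{\z^\gamma D^{(\n)}}(D_iU)=D_i\,M_{\z^\gamma D^{(\n)}}U-\sum_\beta(D_i)_\beta^\gamma M_{\z^\beta D^{(\n)}}U,
\]
which is \eqref{rec}. Uniqueness follows by induction on the length of words.

Since $(h,0)(h',0)=(h+h',0)$, formula \eqref{word} gives $\Psi(\partial_1^{m_1}\partial_2^{m_2})=\eps_{(0,\m)}$. Together with \eqref{M}, this shows that $\Psi E_K=\frac1{K!}\eps_K$.

\medskip

It follows that $\rho E_K=\frac1{K!}\nabla^K\Gamma_f^*|_{f=0}$, entry by entry. So the first identity in \eqref{taylor} is Taylor's formula for the polynomials $\Gamma_\beta^\gamma$. Differentiating \eqref{expN} gives
\[
\nabla_{(\gamma,\n)}\Gamma_f^*=\z^\gamma\,\Gamma_f^*\,D^{(\n)}.
\]
We apply this $J(\gamma,\n)$ times for each $(\gamma,\n)$, and then use $\nabla^{(0,\m)}\Gamma_f^*|_{f=0}=\hat\rho\eps_{(0,\m)}=\partial_1^{m_1}\partial_2^{m_2}$. This gives the second identity in \eqref{taylor}.
\end{proof}

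The objects of Section \ref{S:hopf} are therefore those of part \textit{iii)}, and the proof of Theorem \ref{main} is complete.

\end{document}
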